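\documentclass[a4paper,12pt]{article}
\usepackage[left=1in,right=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Rot}{\mathscr{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{Multiple Non-radial Solutions for Coupled Schr\"odinger Equations by Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang, Li and Wang used a $\mathbb Z_p$ index theory to find an unbounded sequence of non-radial positive solutions of a repulsive $N$-coupled cubic system in each of a family of rotation-symmetric subspaces. We give a short proof of their theorem that uses only minimization. It also yields an explicit growth rate for every component, and it proves their theorem on nodal solutions under weaker assumptions.
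\end{abstract}

\section{Introduction}

We study the elliptic system
\begin{equation}\label{eq:main}
\begin{cases}
-\Delta u_i+\lambda_i u_i=\mu_i u_i^3+\sum_{j\ne i}\beta_{ij}u_iu_j^2 &\text{in }\Omega,\\
u_i=0&\text{on }\partial\Omega,
\end{cases}
\qquad i=1,\dots,N,
\end{equation}
where $\Omega$ is a ball or an annulus centered at the origin of $\mathbb R^n$, $n\in\{2,3\}$. Its solutions are the profiles of standing waves of coupled Schr\"odinger equations that occur in nonlinear optics \cite{AA} and in models of Bose--Einstein condensates \cite{EGBB}. Our concern is the repulsive case, where $\beta_{ij}\le0$ for $i\neq j$.

The variational study of such systems owes much to Lin and Wei \cite{LW}. When the equations can be permuted and the repulsion is strong enough, there are infinitely many positive solutions. For two equations see \cite{WW2,DWW,BDW}, and for $N$ equations see \cite{TW}. Non-radial positive solutions in $\mathbb R^n$ were found by Wei and Weth \cite{WW1}, who minimized the energy in symmetric subspaces and obtained infinitely many solutions by varying the group. Clapp and Pistoia \cite{CP} did the same for larger systems with a potential, calling the solutions pinwheels. Huang, Li and Wang \cite{HLW} proved that, on a ball or an annulus, a \emph{single} symmetric subspace already contains an unbounded sequence of non-radial positive solutions. Their proof uses the Palais--Smale condition, an equivariant deformation lemma, a $\mathbb Z_p$ index based on a Borsuk--Ulam theorem, and equivariant maps from spheres of arbitrarily large dimension into a Nehari manifold. The purpose of this note is to prove their theorem with none of these tools.

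We first recall the hypotheses of \cite{HLW}. Let $N=pB$ with $p$ prime, and put $\beta_{ii}=\mu_i$. Divide the indices into the \emph{blocks} $I_b=\{pb-p+1,\dots,pb\}$, $1\le b\le B$.
\begin{enumerate}[(A)]
\item The numbers $\lambda_i$ are positive and constant on each block.
\item $\mu_i>0$, and $\beta_{ij}=\beta_{ji}\le0$ for $i\ne j$.
\item For each $b$, the matrix $(\beta_{ij})$ is unchanged when the cyclic shift of $I_b$ is applied to both its rows and its columns.
\item $\sum_{j\in I_b}\beta_{ij}\le0$ for each $b$ and each $i\in I_b$.
\end{enumerate}
Let $R_\theta$ be the rotation through the angle $\theta$ in the $(x_1,x_2)$-plane, and let $\Rot_\theta u=u\circ R_{-\theta}$. A solution is called \emph{positive} if all its components are positive in $\Omega$, and \emph{nodal} if all of them change sign. The following is Theorem~1 of \cite{HLW}, with the estimate \eqref{eq:rate} added.

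\begin{theorem}\label{th:pos}
Assume \textup{(A)--(D)} and let $k\ge1$ be an integer. Then \eqref{eq:main} has an unbounded sequence of positive solutions $(u_{1,l},\dots,u_{N,l})$, $l\in\mathbb N$, whose components are all invariant under $\Rot_{2\pi/k}$, while none is invariant under $\Rot_{2\pi/(pk)}$. Thus no component is radial. Moreover,
\begin{equation}\label{eq:rate}
\norm{u_{i,l}}_{H^1_0(\Omega)}^2\ge c\,kl\qquad\text{for all }i,l,
\end{equation}
where $c>0$ depends only on $\Omega$ and the coefficients.
\end{theorem}

\begin{corollary}\label{co:pos}
The sequences obtained for $k=1,p,p^2,\dots$ are pairwise disjoint.
\end{corollary}

\begin{remark}
The idea is that the symmetric subspaces $\M_k$ used in \cite{HLW} are nested:
\[
\M_{k(1+pl)}\subset\M_k\qquad(l=0,1,2,\dots).
\]
It is therefore enough to find \emph{one} positive solution in each $\M_q$ and to show that its norm is large when $q$ is large.

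Minimizing in symmetric classes of increasing order is the strategy of \cite{WW1,CP}, and for a single equation on an annulus it goes back to Coffman \cite{Co}. In \cite[Proposition~1.2]{CP} the orders are powers of the number of components, so that different classes share no nontrivial solution. Here the orders are chosen for the opposite effect. This choice and the estimate in Lemma~\ref{lm:large} are what we add.
\end{remark}

The same reasoning gives Theorem~2 of \cite{HLW}, with no symmetry assumption on the coefficients.

\begin{theorem}\label{th:nod}
Assume \textup{(B)} and $\lambda_i>0$ for all $i$, and let $k\ge1$ be an integer. Then \eqref{eq:main} has a sequence of nodal solutions satisfying \eqref{eq:rate} whose components are all invariant under $\Rot_{2\pi/k}$, while none is invariant under $\Rot_{\pi/k}$.
\end{theorem}

Section~\ref{sec:pos} contains the proof of Theorem~\ref{th:pos}, and Section~\ref{sec:nod} that of Theorem~\ref{th:nod}. Section~\ref{sec:ext} comments on the scope of the method. The only results from elliptic theory that we use are the Sobolev and Rellich embeddings, elliptic regularity and the strong maximum principle \cite{GT}.

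\section{Multiple Non-radial Positive Solutions}\label{sec:pos}

\subsection{The Variational Framework}

Write $\abs{\cdot}_r$ for the norm of $L^r(\Omega)$. For $U=(u_1,\dots,u_N)$ in $H=(H_0^1(\Omega))^N$, set
\[
\norm{u_i}_i^2=\int_\Omega\bigl(\abs{\nabla u_i}^2+\lambda_iu_i^2\bigr),\qquad
\norm{U}^2=\sum_i\norm{u_i}_i^2,\qquad
a_{ij}(U)=\beta_{ij}\int_\Omega u_i^2u_j^2 .
\]
Since $n\le3$, the functional
\[
E(U)=\frac12\norm{U}^2-\frac14\sum_{i,j}a_{ij}(U)
\]
is smooth on $H$, and its critical points are the classical solutions of \eqref{eq:main}. They satisfy $\partial_iE(U)u_i=0$, that is,
\begin{equation}\label{eq:nehari}
\norm{u_i}_i^2=\sum_ja_{ij}(U)\qquad(i=1,\dots,N).
\end{equation}
Any $U$ satisfying \eqref{eq:nehari} has $E(U)=\frac14\norm{U}^2$.

Let $\sigma$ be the permutation that shifts every block cyclically: $\sigma(i)=i+1$ if $p\nmid i$, and $\sigma(i)=i-p+1$ if $p\mid i$. Then $\sigma^p=\id$, and (A) and (C) give $\lambda_{\sigma(i)}=\lambda_i$ and $\beta_{\sigma(i)\sigma(j)}=\beta_{ij}$. For an integer $q\ge1$ let
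\[
\M_q=\{U\in H:\ u_{\sigma(i)}=\Rot_{2\pi/(pq)}u_i\ \text{ for all }i\}.
\]
This is the space denoted by $\M_q^+$ in \cite{HLW}. Every $U\in\M_q$ satisfies
\begin{gather}
u_{\sigma^s(i)}=\Rot_{2\pi s/(pq)}u_i\qquad(s=0,1,2,\dots),\label{eq:iterate}\\
\norm{u_{\sigma(i)}}_{\sigma(i)}=\norm{u_i}_i,\qquad a_{\sigma(i)\sigma(j)}(U)=a_{ij}(U).\label{eq:sym}
\end{gather}
Taking $s=p$ in \eqref{eq:iterate} shows that each $u_i$ is $\Rot_{2\pi/q}$-invariant.

\subsection{One Solution in Each Subspace}

The next proposition is of a standard kind, and we prove it in full. The constraint \eqref{eq:nehari} comes from \cite{CTV,LW}. For the use of diagonal dominance and of componentwise rescaling, compare \cite{So,CS}. The argument with $T$ in Step~3 is Palais' principle of symmetric criticality \cite{Pa}.

\begin{proposition}\label{pr:exist}
For every $q\ge1$, system \eqref{eq:main} has a positive solution in $\M_q$.
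\end{proposition}

\begin{proof}
Put $\theta=2\pi/(pq)$ and define $T\colon H\to H$ by $(TU)_{\sigma(i)}=\Rot_\theta u_i$. Then $T$ is a linear isometry with $T^{pq}=\id$ and $E\circ T=E$, and $\M_q$ is its space of fixed points. We minimize $\norm{U}$ over
\[
\K=\Bigl\{U\in\M_q:\ 0<\norm{u_i}_i^2\le\sum_ja_{ij}(U)\ \text{ for all }i\Bigr\}.
\]

\emph{Step 1: there is a nonnegative minimizer.}
Choose $\Phi=(\varphi_1,\dots,\varphi_N)$, where the $\varphi_i\in C_c^\infty(\Omega)$ are nonzero and have disjoint supports in the open sector where the polar angle of $(x_1,x_2)$ lies in $(0,\theta)$. Then $W=\sum_{s=0}^{pq-1}T^s\Phi$ belongs to $\M_q$, and its components are nonzero with disjoint supports. Hence $tW\in\K$ for large $t$, and $\K\neq\varnothing$.

For $U\in\K$, Sobolev's inequality and (B) give
\[
0<\abs{u_i}_4^2\le C\norm{u_i}_i^2\le C\mu_i\abs{u_i}_4^4,
\]
so $\abs{u_i}_4$ is bounded away from zero on $\K$. A minimizing sequence has a subsequence that converges weakly in $\M_q$ and strongly in $L^4$ to some $U$, whose components are therefore nonzero. Along this subsequence the $a_{ij}$ converge, and the norms are weakly lower semicontinuous. So $U\in\K$ and $U$ is a minimizer. Replacing each $u_i$ by $\abs{u_i}$, we may assume $u_i\ge0$.

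\emph{Step 2: $U$ satisfies \eqref{eq:nehari}.}
Suppose that $\norm{u_i}_i^2<\sum_ja_{ij}(U)$ for some $i$. By \eqref{eq:sym}, the same holds for every index in the block $I$ containing $i$. Multiply the components with index in $I$ by a number slightly less than $1$. The new vector is in $\M_q$. The inequalities with index in $I$ persist by continuity. Those with index $h\notin I$ persist because the only terms that change are the $a_{hj}\le0$ with $j\in I$, and these move toward zero. We have found an element of $\K$ of smaller norm, a contradiction.

\emph{Step 3: $U$ is a positive solution.}
By Step~2,
\[
a_{ii}(U)-\sum_{j\ne i}\abs{a_{ij}(U)}=\norm{u_i}_i^2>0,
\]
so the matrix $(a_{ij}(U))$ is strictly diagonally dominant, and hence invertible. Let $V\in\M_q$. For small $\abs{\varepsilon}$ the linear system
\[
\sum_ja_{ij}(U+\varepsilon V)\,t_j=\norm{u_i+\varepsilon v_i}_i^2\qquad(i=1,\dots,N)
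\]
has a unique solution $t(\varepsilon)$. It is smooth in $\varepsilon$, and $t(0)=(1,\dots,1)$. Uniqueness and \eqref{eq:sym}, applied to $U+\varepsilon V$, give $t_{\sigma(i)}=t_i$. Thus the vector $W_\varepsilon$ with components $\sqrt{t_i(\varepsilon)}\,(u_i+\varepsilon v_i)$ lies in $\M_q$. Its components are nonzero, and it satisfies \eqref{eq:nehari} by the choice of $t$. So $W_\varepsilon\in\K$, and $E(W_\varepsilon)=\frac14\norm{W_\varepsilon}^2$ is minimal at $\varepsilon=0$, where $W_0=U$. Differentiating and using Step~2, we get
\[
0=E'(U)V+\frac12\sum_it_i'(0)\,\partial_iE(U)u_i=E'(U)V.
\]
Since $T\nabla E(U)=\nabla E(TU)=\nabla E(U)$, we may take $V=\nabla E(U)$. Hence $\nabla E(U)=0$, and $U$ solves \eqref{eq:main}. Finally,
\[
-\Delta u_i+\Bigl(\lambda_i+\sum_{j\ne i}\abs{\beta_{ij}}u_j^2\Bigr)u_i=\mu_iu_i^3\ge0,
\]
so $u_i>0$ in $\Omega$ by the strong maximum principle.
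\end{proof}

\subsection{Multiplicity Result}

Let $\rho$ be the outer radius of $\Omega$. For $v\in H_0^1(\Omega)$ and $\alpha\ge0$,
\begin{equation}\label{eq:rot}
\abs{\Rot_\alpha v-v}_2\le\rho\,\alpha\,\abs{\nabla v}_2 .
\end{equation}
Indeed, for $v\in C_c^\infty(\Omega)$ we have $\abs{\partial_t\Rot_tv}\le\rho\,\Rot_t\abs{\nabla v}$ pointwise. Integrating over $t\in[0,\alpha]$ and taking $L^2$ norms gives \eqref{eq:rot}, and the general case follows by density.

Assumption (D) prevents the components of a block from coinciding, as observed in \cite{HLW} (compare \cite{WW1,CP}). The following lemma makes this quantitative.

\begin{lemma}\label{lm:large}
Let $U\in\M_q$ be a positive solution of \eqref{eq:main}. Then, for every $i$,
\begin{enumerate}[(a)]
\item $u_i$ is not $\Rot_{2\pi/(pq)}$-invariant;
\item $\norm{u_i}_i^2\ge c\,q$, where $c>0$ depends only on $\Omega$ and the coefficients.
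\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be the block containing $i$. By \eqref{eq:nehari} and (B), and then by (D),
\begin{equation}\label{eq:key}
0<\norm{u_i}_i^2\le\sum_{j\in I}\beta_{ij}\int_\Omega u_i^2u_j^2
\le\sum_{j\in I}\beta_{ij}\int_\Omega u_i^2\,(u_j^2-u_i^2).
\end{equation}
By \eqref{eq:iterate}, the $u_j$ with $j\in I$ are the functions $\Rot_{2\pi s/(pq)}u_i$, $0\le s<p$. If $u_i$ were $\Rot_{2\pi/(pq)}$-invariant, the right side of \eqref{eq:key} would vanish. This proves (a).

All these angles are less than $2\pi/q$. So H\"older's inequality, \eqref{eq:rot} and the embedding $H_0^1\subset L^6$ give, for $j\in I$,
\[
\Bigl\lvert\int_\Omega u_i^2(u_j^2-u_i^2)\Bigr\rvert
\le\abs{u_i}_6^2\,\abs{u_j+u_i}_6\,\abs{u_j-u_i}_2
\le\frac{4\pi\rho}{q}\,\abs{u_i}_6^3\,\abs{\nabla u_i}_2
\le\frac Cq\norm{u_i}_i^4 .
\]
Substituting into \eqref{eq:key} and dividing by $\norm{u_i}_i^2$ gives (b).
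\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pos}]
For $l\in\mathbb N$ put $m=1+pl$, and let $U_l\in\M_{km}$ be a positive solution given by Proposition~\ref{pr:exist}. Since $\sigma^m=\sigma$, formula \eqref{eq:iterate} with $q=km$ and $s=m$ reads
\[
u_{\sigma(i),l}=\Rot_{2\pi/(pk)}u_{i,l}.
\]
Thus $U_l\in\M_k$, and in particular its components are $\Rot_{2\pi/k}$-invariant. By Lemma~\ref{lm:large}(a) with $q=k$, none of them is $\Rot_{2\pi/(pk)}$-invariant. By Lemma~\ref{lm:large}(b) with $q=km$, we have $\norm{u_{i,l}}_i^2\ge c\,k(1+pl)$. This gives \eqref{eq:rate}, so the sequence is unbounded.
\end{proof}

The energies $E(U_l)=\frac14\norm{U_l}^2$ also tend to infinity. Corollary~\ref{co:pos} follows because, for $j<j'$, invariance under $\Rot_{2\pi/p^{j'}}$ implies invariance under $\Rot_{2\pi/p^{j+1}}$.

\section{Multiple Non-radial Nodal Solutions}\label{sec:nod}

Here we assume only (B) and $\lambda_i>0$, and we work in
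\[
\M_q^{\mathrm{nod}}=\{U\in H:\ \Rot_{\pi/q}u_i=-u_i\ \text{ for all }i\}.
\]

\begin{proposition}\label{pr:nod}
For every $q\ge1$, system \eqref{eq:main} has a solution in $\M_q^{\mathrm{nod}}$ with no zero component.
\end{proposition}

\begin{proof}
Put $\theta=\pi/q$ and $(TU)_i=-\Rot_\theta u_i$. Then $T$ is a linear isometry with $T^{2q}=\id$ and $E\circ T=E$, and its space of fixed points is $\M_q^{\mathrm{nod}}$. We follow the proof of Proposition~\ref{pr:exist} in this space.

In Step~1 take $W=\sum_{s=0}^{2q-1}T^s\Phi$, whose components are again nonzero with disjoint supports, and do not pass to absolute values. The space $\M_q^{\mathrm{nod}}$ is preserved when any single component is multiplied by a constant. Hence Steps~2 and~3 apply with $\sigma$ replaced by the identity and the blocks by single indices, in which case \eqref{eq:sym} is trivial. They show that the minimizer satisfies $\nabla E(U)=0$.
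\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nod}]
Let $U_l$ be the solution given by Proposition~\ref{pr:nod} for $q=k(2l+1)$, and let $u=u_{i,l}$. Then $\Rot_{\pi/k}u=(-1)^{2l+1}u=-u\ne0$. So $u$ changes sign and is invariant under $\Rot_{2\pi/k}$ but not under $\Rot_{\pi/k}$. By \eqref{eq:rot},
\[
2\abs{u}_2=\abs{\Rot_{\pi/q}u-u}_2\le\frac{\pi\rho}{q}\abs{\nabla u}_2 .
\]
Together with \eqref{eq:nehari} and (B), this gives
\[
\norm{u}_i^2\le\mu_i\abs{u}_4^4\le\mu_i\abs{u}_6^3\abs{u}_2\le\frac Cq\norm{u}_i^4,
\]
and \eqref{eq:rate} follows.
\end{proof}

\section{Extensions}\label{sec:ext}

\begin{remark}
We never used that $p$ is prime, and (C) entered only through the identity $\beta_{\sigma(i)\sigma(j)}=\beta_{ij}$. Theorem~\ref{th:pos} therefore holds for every divisor $p\ge2$ of $N$, with (C) weakened to this identity. In both theorems, $\Omega$ may be any smooth bounded domain that is invariant under all the rotations $R_\theta$.
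\end{remark}

\begin{remark}
Our solutions lie in the same subspace $\M_k$ as those of \cite{HLW}, but we do not claim that they are the minimax solutions constructed there. The $l$-th one has the further symmetry $\Rot_{2\pi/(k(1+pl))}$, which the theorem permits. The supplementary results of \cite{HLW} on minimal periods and on general subgroups of $O(n)$ are separate statements and are not treated here.
\end{remark}

\end{document}
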